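\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Fundamental circuits and the Galois group of the multivariate Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bohn, Cameron and M\"uller proved that, in every characteristic, the multivariate Tutte polynomial of a connected matroid of rank $n$ has Galois group $S_n$. We give a short direct proof. The roots are labelled by the elements of a basis, and a trace computation shows that any two labels lying in a common fundamental circuit are transposed by the Galois group. Connectivity then gives all transpositions. The argument uses no induction, deletion--contraction or specialization theorem for Galois groups, and irreducibility comes out as a consequence.
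\end{abstract}

Throughout, $M$ is a matroid on a finite set $E$, with rank function $r$ and rank $n=r(E)\ge1$. It is \emph{connected} if $E$ has no partition into non-empty sets $E_1,E_2$ with $r(E_1)+r(E_2)=n$ (see \cite[Chapter 4]{Oxley}). In particular, a connected $M$ has no loops. We abbreviate $A\cup\{e\}$ and $A\setminus\{e\}$ to $A\cup e$ and $A\setminus e$.

Take independent variables $q$ and $\bv=\{v_e\}_{e\in E}$, and for $A\subseteq E$ put $\bv_A=\{v_e\}_{e\in A}$ and $v^A=\prod_{e\in A}v_e$. Sokal's multivariate Tutte polynomial \cite{Sokal}, in the normalization of \cite{BCM}, is
\[
\hat Z_M(q,\bv)=\sum_{A\subseteq E}q^{n-r(A)}v^A.
\]
We regard it as a polynomial in $q$. When $M$ has no loops it is monic of degree $n$. Our purpose is to give a simple proof of the following result of Bohn, Cameron and M\"uller \cite[Theorem 1]{BCM}.

\begin{Theorem}\label{T:main}
If $M$ is connected of rank $n\ge1$ and $K$ is any field, then $\hat Z_M$ has $n$ distinct roots, and its Galois group over $K(\bv)$ consists of all permutations of these roots.
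\end{Theorem}

The first proof in \cite{BCM} rests on Tutte's theorem that $M\setminus e$ or $M/e$ is connected. One deletion--contraction induction establishes irreducibility, and a second determines the group by specializing $v_e$ to $0$ or to $\infty$. Two further proofs are given there, by way of algebraic independence of coefficients. As written, both omit a necessary step; see Remark \ref{R:indep}.

We will instead exhibit transpositions in the Galois group. Obtaining a transposition from a collision of two roots is a classical idea, usually carried out with inertia groups (see \cite{Osada} and \cite[\S4.4]{Serre}); here a trace takes their place. The last step of our proof is the known fact that the fundamental circuits of a single basis detect connectivity \cite{Krogdahl}, and we include its short proof. Apart from basic Galois theory, we need only two textbook facts of algebra:
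\begin{itemize}
\item the polynomial ring $K[\bv]$ has unique factorization, and so is integrally closed;
\item for a polynomial over a ring of formal power series over a field, every simple root modulo the maximal ideal lifts to a root (Hensel's lemma, \cite[Theorem 7.3]{Eisenbud}).
\end{itemize}

Assume that $M$ is connected, write $Z=\hat Z_M$, and fix a basis $B$ of $M$. We work in the power series ring
\[
R=K(\bv_B)[[\bv_{E\setminus B}]]\supseteq K[\bv],
\]
whose maximal ideal $\mm$ is generated by the $v_e$ with $e\notin B$. A bar denotes reduction modulo $\mm$, that is, setting these variables to zero. All subsets of $B$ are independent, so
\begin{equation}\label{E:bar}
\bar Z(q)=\sum_{A\subseteq B}q^{n-\abs A}v^A=\prod_{a\in B}(q+v_a).
\end{equation}
By Hensel's lemma, $Z$ therefore has $n$ distinct roots $\rho_a\in R$, one for each $a\in B$, with $\bar\rho_a=-v_a$. We view the Galois group $G$ of $Z$ over $K(\bv)$ as a subgroup of $\Sym(B)$, so that $g(\rho_a)=\rho_{g(a)}$.

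For $e\in E\setminus B$, let $B_e\cup e$ be the fundamental circuit of $e$, the unique circuit in $B\cup e$, where $B_e\subseteq B$. Thus a set $A\subseteq B$ spans $e$ if and only if $A\supseteq B_e$. Our first lemma gives linear terms of the roots.

\begin{Lemma}\label{L:linear}
Let $e\in E\setminus B$ and $b\in B_e$. The coefficient of the monomial $v_e$ in the series $\rho_b$ is
\begin{equation}\label{E:lambda}
\lambda=-(1+v_b)\prod_{a\in B_e\setminus b}\frac{v_a}{v_a-v_b}.
\end{equation}
\end{Lemma}

\begin{proof}
The coefficient of $v_e$ in $Z\in R[q]$ is $W(q)=\sum_{A\subseteq B}q^{n-r(A\cup e)}v^A$. Here $r(A\cup e)$ is $\abs A$ if $A\supseteq B_e$, and $\abs A+1$ otherwise, so
\[
qW(q)=\bar Z(q)+(q-1)\,v^{B_e}\prod_{a\in B\setminus B_e}(q+v_a).
\]
Taking the coefficient of $v_e$ in $Z(\rho_b)=0$ gives $\bar Z'(-v_b)\lambda+W(-v_b)=0$. Now substitute
\begin{align*}
\bar Z'(-v_b)&=\prod_{a\in B\setminus b}(v_a-v_b),\\
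W(-v_b)&=(1+v_b)\,v^{B_e\setminus b}\prod_{a\in B\setminus B_e}(v_a-v_b).\qedhere
\end{align*}
\end{proof}

Each denominator in \eqref{E:lambda} forces a transposition into $G$.

\begin{Lemma}\label{L:swap}
Let $e\in E\setminus B$, and let $b,c$ be distinct elements of $B_e$. Then $(b\ c)\in G$.
\end{Lemma}

\begin{proof}
Put
\[
u=\prod_{a\in B\setminus\{b,c\}}\ \prod_{d\in B\setminus a}(\rho_a+v_d),
\qquad h=(\rho_b+v_b)\,u^2.
\]
The trace $\tau=\sum_{g\in G}g(h)$ lies in $K(\bv)$. It is integral over $K[\bv]$, because the $\rho_a$ are, so $\tau\in K[\bv]$.

Suppose that $(b\ c)\notin G$. Then every $g\ne1$ in $G$ moves some $a\notin\{b,c\}$. Taking $d=g(a)$, we see that $g(u)$ has the factor $\rho_{g(a)}+v_{g(a)}\in\mm$, and so $g(h)\in\mm^2$. Hence $\tau\equiv h\pmod{\mm^2}$. As $\rho_b+v_b\in\mm$, the coefficient of $v_e$ in $\tau$ is $\lambda\bar u^2$, which must therefore belong to $K[\bv_B]$. But the prime $v_c-v_b$ divides the denominator in \eqref{E:lambda}. It does not divide the numerator, nor any of the factors $v_d-v_a$ of $\bar u$, since these have $a\notin\{b,c\}$. This is a contradiction.
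\end{proof}

It remains to use connectivity.

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $b\sim c$ if $b=c$ or $(b\ c)\in G$. This is an equivalence relation on $B$, since $(b\ d)=(b\ c)(c\ d)(b\ c)$ for distinct $b,c,d$. Let $B_1$ be one of its classes and let $B_2=B\setminus B_1$. By Lemma \ref{L:swap}, each $B_e$ is contained in $B_1$ or in $B_2$, so every element of $E$ is spanned by $B_1$ or by $B_2$. We can thus partition $E$ into sets $E_i\supseteq B_i$ with $r(E_i)=\abs{B_i}$, for $i=1,2$. Then $r(E_1)+r(E_2)=n$, and connectivity forces $B_2=\emptyset$. So $G$ contains every transposition, and $G=\Sym(B)$.
\end{proof}

In particular $G$ is transitive, which recovers the irreducibility of $\hat Z_M$ over $K(\bv)$, also proved in \cite{BCM}.

\begin{Remark}\label{R:indep}
The third proof in \cite{BCM} shows that the non-leading coefficients of $\hat Z_M$ are algebraically independent over $K$, and concludes that the Galois group is $S_n$. The second proof makes the same inference in its base case, where $M$ is a circuit. Algebraic independence does give $S_n$ over the field generated by the coefficients, but the group may shrink over the larger field $K(\bv)$. In fact the coefficients are algebraically independent for \emph{every} loopless matroid, connected or not, because by \eqref{E:bar} they specialize to the elementary symmetric polynomials in $\bv_B$. For the free matroid, however, $\hat Z_M=\prod_{e\in E}(q+v_e)$ has trivial Galois group over $K(\bv)$. The first proof in \cite{BCM} does not use this inference.
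\end{Remark}

Bohn, Cameron and M\"uller conjectured that in characteristic zero the group is still $S_n$ for the ordinary Tutte polynomial, which amounts to making all the $v_e$ equal. Irreducibility in that setting is due to Merino, de Mier and Noy \cite{MMN}, and Goodall, Jouve and Sereni \cite{GJS} have confirmed the conjecture for some infinite families, including cycles and uniform matroids.

Our argument does not settle this conjecture, since it needs the variables $\bv_B$ to be distinct. In characteristic zero it does allow all the remaining $v_e$ to be replaced by a single variable $t$. The coefficient of $t$ in $\rho_b$ is then the sum of the expressions \eqref{E:lambda} over those $e$ with $b\in B_e$ (the other $e$ have $W(-v_b)=0$ and contribute nothing). For $c\in B\setminus b$, this sum has the form
\[
-(1+v_b)\Bigl(P+Q\,\frac{v_c}{v_c-v_b}\Bigr),\qquad P,Q\in K(\bv_{B\setminus c}),
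\]
and the value of $Q$ at $v_b=0$ is the number of $e$ with $b,c\in B_e$. If there is such an $e$, the sum has a pole along $v_c=v_b$, which is all that the proof of Lemma \ref{L:swap} requires. So the Galois group over $K(\bv_B,t)$, a field in only $n+1$ variables, is again $S_n$.

\end{document}
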